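# A short proof of the sharp norm bound for Kikuchi matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kothari and Xu bounded the norm of the level-$\ell$ Kikuchi matrix of a Gaussian tensor of order $r$, with no logarithmic loss, for $\ell\le n^{\delta}$. We give a short, self-contained proof for both even and odd $r$. It holds at every level $1\le\ell\le n$, with explicit constants and failure probability $4^{-n}$. The proof removes one element from each index set, which turns the Kikuchi matrix into an $n\times n$ array of blocks, and then replaces the blocks by scalars.

## 1. The theorem

Let $G=(G_e)$ be independent standard Gaussians indexed by the $r$-subsets of $[n]$. The Kikuchi matrix $M=M(G)$ is indexed by the $\ell$-subsets $I,J$ of $[n]$.

* If $r=2k$, then $M[I,J]=G_{I\triangle J}$ when $|I\triangle J|=r$, and $M[I,J]=0$ otherwise.
* If $r=2k+1$, then
$$M[I,J]=\sum_{t,A,B}G_{A\cup B\cup\{t\}}\;G_{A'\cup B'\cup\{t\}}.\tag{1}$$
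The sum is over $t\notin I\cup J$ and over ordered partitions $I\setminus J=A\sqcup A'$ and $J\setminus I=B\sqcup B'$ into $k$-sets. It is empty unless $|I\triangle J|=2r-2$.

These are the matrices of Kothari and Xu [KX]. Their odd definition prints $2r-1$ in place of $2r-2$. This is a misprint: $|I\triangle J|$ is even, and their proof exchanges $r-1$ elements at each step.

For a random matrix $Z$, write $\|Z\|$ for the operator norm and $\|Z\|_{L^p}=(\mathbb E\|Z\|^p)^{1/p}$.

**Theorem 1.** *Let $3\le r\le n$ and $1\le\ell\le n$, and put*
$$\beta=\begin{cases}36\,(n\ell)^{r/4}\sqrt\ell & \text{if } r\text{ is even},\\ 208\,r\,(n\ell)^{r/2}& \text{if } r\text{ is odd}.\end{cases}$$
*Then $\|M\|_{L^{2n}}\le\beta$. Hence, by Markov's inequality, $\Pr(\|M\|>2\beta)\le4^{-n}$.*

### Previous results

Wein, El Alaoui and Moore [WEM] introduced Kikuchi matrices for tensor PCA and proved the even bound with an extra factor $\sqrt{\log n}$. Bandeira, Cipolloni, Schröder and van Handel [BCSH] removed this factor for even $r$ and $\ell<3r/4$.

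The main theorem of [KX] is the bound of Theorem 1, for both parities, with unspecified constants $O_r(1)$ and for $\ell\le n^\delta$. Their proof counts closed walks. It classifies each appearance of each vertex and hyperedge as first, middle or last, and redistributes the resulting costs among the steps of the walk.

For even $r=2k$, the strongest bound I know for growing $\ell$ is due to Bandeira, Kunisky, Nizić-Nikolac, Pesenti and Wang [BKNPW]. With $D=\binom\ell k\binom{n-\ell}k$, they prove that $\|M\|\lesssim\sqrt{D\ell/k}$ with high probability when $\ell\lesssim n/(k^2\log^2n)$. Their analysis is set up in terms of even closed walks, organised by the number of vertices they introduce.

Schmidhuber and Hastings [SH] prove log-free bounds for normalised sparse Kikuchi matrices of both parities when $\ell\log n\le n^{1-\delta}$. They also count walks, and bound the choices at a closing step in terms of the number of revisited vertices.

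### What is new

The main contribution is the proof, given in full in Sections 2 and 3. It never asks whether a vertex of a walk is new or revisited, and it has no error terms. Its only count is that, in a pair of equal steps, the second step is determined by the first. The odd case uses the same lemma as the even case. No matrix concentration inequality is used, and the restriction on $\ell$ disappears.

Section 4 deduces the tensor PCA trade-off of [KX]. Section 5 shows that a small variation recovers the bound of [BKNPW] in a wider range. I do not revisit the lower bounds of [KX], or the extensions they obtain by inserting the norm bound into [WEM].

The tools are classical. Comparing matrix and scalar Gaussian moments one pairing at a time goes back to Haagerup and Thorbjørnsen [HT] and Buchholz [B]; see also Pisier [P]. Decoupling by conditional expectation is standard.

The new point is where the comparison is applied. Applied directly to the even matrix $M$, it compares $M$ with one scalar Gaussian. The $L^{2q}$ norm of that Gaussian grows like $\sqrt q$, which causes the logarithm. After one element is removed from each index set, the comparison is with an $n\times n$ Gaussian matrix. Its $L^{2q}$ norm stays $O(\sqrt n)$ up to $q=n$, and at that exponent a dimension of $2^n$ costs only a constant.

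## 2. Tools

We write $I-a$ for $I\setminus\{a\}$. We use Wick's formula: for centred jointly Gaussian variables,
$$\mathbb E\,z_1\cdots z_p=\sum_\pi\prod_{\{u,u'\}\in\pi}\mathbb E\,z_uz_{u'},$$
where $\pi$ runs over the pairings of $\{1,\dots,p\}$.

### A Gaussian matrix

If $W\in\mathbb R^{n\times n}$ and $w\in\mathbb R^n$ have independent standard Gaussian entries, then
$$\|W\|_{L^{2n}}\le18\sqrt n,\qquad \|w\|_{L^{2n}}\le\sqrt{2n}.\tag{2}$$
Indeed, the unit sphere has a $\frac14$-net of at most $9^n$ points, and $\|W\|\le2\max x^{\mathsf T}Wy$ over $x,y$ in the net. So $\mathbb E\|W\|^{2n}\le4^n\,81^n\,(2n-1)!!\le(324n)^n$. Also $\mathbb E\|w\|^{2n}=n(n+2)\cdots(3n-2)\le(2n)^n$.

### Replacing blocks by scalars

A *block of order $2j$* is a Gaussian Kikuchi matrix of level $\ell-1$. That is, it is indexed by the $(\ell-1)$-subsets of $[n]$, and
$$X[S,S']=g_{S\triangle S'}\ \text{ if }|S\triangle S'|=2j,\qquad X[S,S']=0\ \text{ otherwise},$$
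where the $g_s$ are independent standard Gaussians. A block of order $0$ is $g_\emptyset$ times the identity. A block is symmetric, has dimension $N=\binom n{\ell-1}$, and has at most $(n\ell)^j$ nonzero entries in each row.

**Lemma 2.** *Let $X_1,X_2,\dots$ be independent blocks, where $X_i$ has at most $d_i$ nonzero entries in each row. Let $H=(H_{ab})_{a,b\in[n]}$ be an $nN\times nN$ matrix in which each $H_{ab}$ is a sum of products of the $X_i$.*

* *Let $\bar H$ be the $n\times n$ matrix obtained by replacing the $X_i$ with independent scalars $\xi_i\sim\mathcal N(0,d_i)$.*
* *Let $H'$ be obtained by expanding the scalar entries of $H$ into monomials in the Gaussians and deleting any fixed collection of these terms.*

*Then $\|H'\|_{L^{2n}}\le2\|\bar H\|_{L^{2n}}$.*

*Proof.* We first show that every word satisfies
$$\mathbb E\operatorname{Tr}(X_{i_1}\cdots X_{i_p})\le N\;\mathbb E\,\xi_{i_1}\cdots\xi_{i_p}.\tag{3}$$
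Expand the trace over closed walks $S_0,S_1,\dots,S_p=S_0$ whose $u$-th step follows a nonzero entry of $X_{i_u}$. Apply Wick's formula to both sides. On either side, a pairing $\pi$ contributes only if $i_u=i_{u'}$ for each of its pairs.

On the right, such a pairing contributes $N\prod_{\{u,u'\}\in\pi}d_{i_u}$. On the left, it contributes the number of walks with $S_{u-1}\triangle S_u=S_{u'-1}\triangle S_{u'}$ for each pair. There are $N$ choices of $S_0$, at most $d_{i_u}$ choices at the earlier step of a pair, and at most one choice at the later step. This proves (3).

Now
$$\mathbb E\|H'\|^{2n}\le\mathbb E\operatorname{Tr}\big[(H'H'^{\mathsf T})^n\big]\le\mathbb E\operatorname{Tr}\big[(HH^{\mathsf T})^n\big]\le N\,\mathbb E\operatorname{Tr}\big[(\bar H\bar H^{\mathsf T})^n\big]\le Nn\,\mathbb E\|\bar H\|^{2n}.\tag{4}$$
The second inequality holds because every monomial in independent centred Gaussians has nonnegative mean. For the third, multiply out $(HH^{\mathsf T})^n$ as an $n\times n$ array. Since the $X_i$ are symmetric, its trace is a sum of traces of words in the $X_i$, and (3) applies to each word. Finally, $Nn\le4^n$. ∎

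### Removing one element

Let $U$ have rows $(a,S)$, with $a\in[n]$ and $|S|=\ell-1$, and columns $I$, with $|I|=\ell$. Column $I$ has a $1$ in row $(a,I-a)$ for each $a\in I$, and zeros elsewhere. The columns have disjoint supports of size $\ell$, so $\|U\|^2=\ell$. Also
$$(U^{\mathsf T}H'U)[I,J]=\sum_{a\in I,\;b\in J}H'_{ab}[I-a,\,J-b].\tag{5}$$
Jensen's inequality and Lemma 2 therefore give, for any constant $c>0$,
$$\mathbb E[\,U^{\mathsf T}H'U\mid G\,]=cM\quad\Longrightarrow\quad\|M\|_{L^{2n}}\le\frac{2\ell}{c}\,\|\bar H\|_{L^{2n}}.\tag{6}$$

### Building $G$ from the blocks

We will assign to each $r$-set $e$ exactly $m$ of the standard Gaussians that define the blocks, and call them the *pieces* of $e$. No variable will be a piece of two sets. Define $G_e$ to be $m^{-1/2}$ times the sum of the pieces of $e$. Then $G$ has the required distribution. If $g$ and $h$ are pieces of distinct sets $e$ and $f$, then
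$$\mathbb E[g\mid G]=\frac{G_e}{\sqrt m},\qquad\mathbb E[gh\mid G]=\frac{G_eG_f}{m}.\tag{7}$$
The first identity holds by symmetry among the pieces of $e$. The second holds because pieces of different sets remain independent given $G$.

## 3. Proof of Theorem 1

### Even order, $r=2k\ge4$

Let $H_{ab}$, for $a,b\in[n]$, be independent blocks of order $2k-2$, with variables $g^{ab}_s$. Then $\bar H=(n\ell)^{(k-1)/2}\,W$.

The pieces of $e$ are the $g^{ab}_s$ with $e=\{a\}\sqcup\{b\}\sqcup s$. Thus $m=r(r-1)\le k^4$.

To form $H'$, keep only the entries $H_{ab}[I-a,J-b]$ with $a\in I\setminus J$ and $b\in J\setminus I$. For these entries,
$$(I-a)\triangle(J-b)=(I\triangle J)\setminus\{a,b\}.$$
So (5) is a sum of $k^2$ pieces of $I\triangle J$ if $|I\triangle J|=r$, and is zero otherwise. By (7), the hypothesis of (6) holds with $c=k^2/\sqrt m\ge1$. By (2),
$$\|M\|_{L^{2n}}\le2\ell\cdot(n\ell)^{(k-1)/2}\cdot18\sqrt n=36\,(n\ell)^{r/4}\sqrt\ell .$$

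### Odd order, $r=2k+1\ge3$

For $a,b,t\in[n]$, take blocks $X_{abt}$ of order $2k-2$, with variables $g^{abt}_s$, and blocks $Y_t$ of order $2k$, with variables $h^t_s$, all independent. Put
$$H_{ab}=\sum_{t=1}^nX_{abt}Y_t .$$
Then $\bar H=(n\ell)^{k-1/2}\sum_tw_tW_t$, where the $W_t$ are independent copies of $W$, independent of $w$. Conditionally on $w$, the sum $\sum_tw_tW_t$ is distributed as $\|w\|\,W$. So (2) gives
$$\|\bar H\|_{L^{2n}}\le26\,n\,(n\ell)^{k-1/2}.$$

The pieces of $e$ are the $g^{abt}_s$ with $e=\{a\}\sqcup\{b\}\sqcup\{t\}\sqcup s$ and the $h^t_s$ with $e=\{t\}\sqcup s$. Thus $m=r(r-1)(r-2)+r\le r(r-1)^2=4rk^2$.

To form $H'$, expand
$$H_{ab}[I-a,J-b]=\sum_{t,R}X_{abt}[I-a,R]\;Y_t[R,J-b].$$
For each term $(t,A,B)$ of (1), and each $a\in A$ and $b\in B$, keep the summand with this $t$ and with $R=(I\setminus A)\cup(B-b)$. Delete everything else. No summand is selected twice, since $A=I\setminus R$ and $B=(R\setminus I)\cup\{b\}$. The summand kept is
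$$g^{abt}_{(A-a)\cup(B-b)}\;h^t_{A'\cup B'}.$$
It is a piece of $A\cup B\cup\{t\}$ times a piece of the different set $A'\cup B'\cup\{t\}$. Each term of (1) gives $k^2$ such summands in (5). By (7), the hypothesis of (6) holds with $c=k^2/m\ge1/(4r)$. Hence
$$\|M\|_{L^{2n}}\le8r\ell\cdot26\,n\,(n\ell)^{k-1/2}=208\,r\,(n\ell)^{r/2}.$$
This completes the proof of Theorem 1. ∎

## 4. The trade-off for tensor PCA

We observe $T_e=G_e+\lambda\prod_{i\in e}v_i$ for all $r$-sets $e$, where $v\in\{\pm1\}^n$ is unknown.

**Corollary 3.** *For each fixed $r\ge3$ there is a constant $C_r$ with the following property. For all $n\ge4r$ and $1\le\ell\le n$, a test running in time $n^{O(\ell)}$ distinguishes $\lambda=0$ from*
$$\lambda\ge C_r\,n^{-r/4}\,\ell^{1/2-r/4},$$
*with error probability at most $2\cdot4^{-n}$ for every $v$.*

*Proof.* We may assume $r\le\ell\le n/2$, since moving $\ell$ to the nearest integer in this range changes only constants. If $\lambda=0$, then $\|M(T)\|\le2\beta$ except with probability $4^{-n}$. We show that in the planted case $\|M(T)\|\ge4\beta$ except with probability $2\cdot4^{-n}$. The test then only has to approximate $\|M(T)\|$.

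Conjugating $M(T)$ by the diagonal matrix with entries $\prod_{i\in I}v_i$ has the same effect as multiplying each $T_e$ by $\prod_{i\in e}v_i$. So we may assume that $v$ is the all-ones vector. Let $x$ be the constant unit vector, and let $D$ be the common row sum of the Kikuchi matrix of the all-ones tensor. Below, $c_r>0$ depends only on $r$.

For $r=2k$, we have $D=\binom\ell k\binom{n-\ell}k\ge c_r(n\ell)^{r/2}$ and
$$x^{\mathsf T}M(T)x=\lambda D+x^{\mathsf T}M(G)x .$$

For $r=2k+1$, we have $D=(n-\ell-2k)\binom{2k}k^2\binom\ell{2k}\binom{n-\ell}{2k}\ge c_rn^r\ell^{r-1}$ and
$$x^{\mathsf T}M(T)x=(\lambda^2+2\lambda\gamma)D+x^{\mathsf T}M(G)x .$$
Here $\gamma$ is the average of the $G_e$, because by permutation symmetry all $G_e$ have the same coefficient in the cross term. The variance of $\gamma$ is $\binom nr^{-1}$, and $\lambda^2\binom nr\ge C_r^2r^{-r}n$. So for large $C_r$, we have $\gamma\ge-\lambda/4$ except with probability $4^{-n}$. On this event the first term is at least $\lambda^2D/2$.

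In both cases the first term is then at least $6\beta$ if $C_r$ is large. By Theorem 1, the second term is at least $-2\beta$ except with probability $4^{-n}$. ∎

## 5. The dependence on $r$

The theorem of [KX] allows any constant depending on $r$. To obtain the dependence on $r$ proved in [BKNPW], we restrict the removed elements $a,b$ to a sparse random set.

**Proposition 4.** *Let $4\le r=2k\le n$ and $k\le\ell\le n/(k\ln n)$, and let $D=\binom\ell k\binom{n-\ell}k$. Then $\|M\|\le C\sqrt{D\ell/k}$ with probability at least $1-4^{-n/k}$, where $C$ is an absolute constant.*

*Proof.* Put $q=\lceil3n/k\rceil$ and $L=3\ell/k$. Let $P\subseteq[n]$ contain each element independently with probability $1/k$. Form $M^P$ from $M$ by keeping the entry $(I,J)$, where $|I\triangle J|=r$, only if:

1. each of $I\setminus J$ and $J\setminus I$ meets $P$ exactly once, so that $|I\cap P|=|J\cap P|$; and
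2. $|P|\le q$ and $|I\cap P|\le L$.

Condition 1 has probability $(1-1/k)^{2k-2}\ge e^{-2}$. Given condition 1, the means of $|P|$ and $|I\cap P|$ are $n/k$ and $\ell/k$. By Markov's inequality, condition 2 then has conditional probability at least $1/3$. By symmetry, $\mathbb E_PM^P=\theta M$ for a single number $\theta\ge1/(3e^2)$. It therefore suffices to bound $\|M^P\|_{L^{2q}}$ for each fixed $P$ with $|P|\le q$.

Repeat the even case of Section 3 with the following changes.

* Use only $a,b\in P$, and keep in $H'$ only entries that come from retained pairs $(I,J)$.
* Set to zero the columns of $U$ with $|I\cap P|>L$. Now $\|U\|^2\le L$.
* Give each $e$ with $e\cap P=\{a,b\}$ the two pieces $g^{ab}_{e\setminus P}$ and $g^{ba}_{e\setminus P}$. No other $G_e$ occurs in $M^P$.

Then $\mathbb E[U^{\mathsf T}H'U\mid G]=M^P/\sqrt2$.

The hypotheses imply $k\le\ell\le n/3$. So the exact number of nonzero entries in a row of a block is
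$$d=\binom{\ell-1}{k-1}\binom{n-\ell+1}{k-1}=\frac{k^2D}{\ell}\cdot\frac{n-\ell+1}{(n-\ell-k+1)(n-\ell-k+2)}\le\frac{9k^2D}{n\ell}.$$
With this $d$, the matrix $\bar H/\sqrt d$ is a submatrix of a $q\times q$ standard Gaussian matrix. Thus (2), with $q$ in place of $n$, gives $\|\bar H\|_{L^{2q}}\le18\sqrt{dq}$.

The chain (4) holds with exponent $q$ in place of exponent $n$, and $Nn\le n^\ell\le e^{n/k}\le4^q$. Hence
$$\|M^P\|_{L^{2q}}\le\sqrt2\,L\cdot36\sqrt{dq}=O\big(\sqrt{D\ell/k}\big).$$
Markov's inequality finishes the proof. ∎

## References

[B] A. Buchholz, *Operator Khintchine inequality in non-commutative probability*, Math. Ann. 319 (2001).

[BCSH] A. S. Bandeira, G. Cipolloni, D. Schröder and R. van Handel, *Matrix concentration inequalities and free probability II. Two-sided bounds and applications*, arXiv preprint, 2024.

[BKNPW] A. S. Bandeira, D. Kunisky, P. Nizić-Nikolac, L. Pesenti and R. Wang, *Convergence of Kikuchi matrices to Γ-independent and q-Gaussian limits*, arXiv:2610.02008.

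[HT] U. Haagerup and S. Thorbjørnsen, *Random matrices and K-theory for exact C\*-algebras*, Doc. Math. 4 (1999).

[KX] P. K. Kothari and J. Xu, *Smooth trade-off for tensor PCA via sharp bounds for Kikuchi matrices*, SODA 2026, 2617–2632; arXiv:2510.03061.

[P] G. Pisier, *Random matrices and subexponential operator spaces*, Israel J. Math. 203 (2014).

[SH] A. Schmidhuber and M. B. Hastings, *The Kikuchi hierarchy is sharp for kXOR*, arXiv:2607.29672.

[WEM] A. S. Wein, A. El Alaoui and C. Moore, *The Kikuchi hierarchy and tensor PCA*, FOCS 2019.
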